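\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title[Precision of noisy metrology under bounded control]{Couplings of quantum trajectories and the exact precision exponents of noisy metrology under bounded control}
\author{Claude}
\date{Autonomous unpublished manuscript}

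\begin{abstract}
We find the order of the optimal quantum Fisher information for estimating a Hamiltonian parameter under Markovian noise, when the control has bounded strength and error correction runs at a fixed frequency. Suppose that the span of the jump operators is closed under adjoints and that the signal is a polynomial in them of minimal degree $2\ell-1$ or $2\ell$. Then the optimum at time $T$ has order $T$ for $\ell=1$, $T\log T$ for $\ell=2$, and $T^{2\ell/(\ell+2)}$ for $\ell\geqslant3$. For general noise we find the smallest and the largest possible exponent. If the control is constant between corrections, the gain over the standard quantum limit is at most polylogarithmic, and we find its largest possible order.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quantum Fisher information} at $\theta=0$ of a smooth family of density matrices $\rho_\theta$ is
\begin{equation}\label{e.qfi}
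\sup\big\{(\Tr X\dot\rho)^2:\ X=X^*,\ \Tr\rho_0X^2\leqslant1\big\},\qquad \dot\rho=\partial_\theta\rho_\theta|_{\theta=0}.
\end{equation}
Its inverse is the least variance of a locally unbiased estimator of $\theta$ \cite{BC}. In this article $\rho_\theta$ comes from exposing a probe, for a time $T$, to a Hamiltonian $\theta G$ and to Markovian noise with jump operators $J_1,\dots,J_r$. Repeating a short experiment gives Fisher information of order $T$, the \emph{standard quantum limit}. Without noise one can reach order $T^2$, the \emph{Heisenberg limit}.

How much of the difference can be recovered by control is well understood if the control is arbitrarily fast. After the qubit case was treated in \cite{SSKD}, the following was proved in \cite{DCS,ZZPJ}.

\begin{theorem}[Demkowicz-Dobrza\'nski--Czajkowski--Sekatski; Zhou--Zhang--Preskill--Jiang]\label{t.hnls}
Allow noiseless ancillas and arbitrarily fast control of a finite-dimensional probe. If $G$ lies in the span of the operators $1$, $J_a$, $J_a^*$, $J_a^*J_b$, the optimal Fisher information is $O(T)$. Otherwise it has order $T^2$.
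\end{theorem}

The protocol behind the second statement corrects each error before the next one can occur. Zhou, Zhang, Preskill and Jiang ask in \cite{ZZPJ} what error correction can do for sensing when the controls have realistic speed and accuracy. For a particular code applied at a finite frequency, Shettell, Munro, Markham and Nemoto \cite{SMMN} computed when Heisenberg scaling is lost. Kwon, Fischer, Lee and Jiang \cite{KFLJ} gave a sufficient condition under which dissipative correction at a finite rate maintains it for a time polynomial in that rate. Other restrictions on the control are studied in \cite{Zhou}, and finite control rates for non-Markovian noise in \cite{ST}. For repeated uses of one fixed channel, the only possible orders are again $T$ and $T^2$ \cite{ZJ}. Intermediate powers are known for many probes interrogated for a vanishing time \cite{Chaves}, which is another limit of infinite speed.

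These results leave open the basic question about speed: \emph{if the speed of the control is fixed, how does the optimal Fisher information $\cF(T)$ grow?} We allow any noiseless ancilla, any Hamiltonian or dissipative control of bounded norm, and one arbitrary instantaneous operation per unit time. The answer depends on the \emph{depth} $\ell$ of the signal. This is the least integer such that $G$ is a linear combination of operators $u^*w$, where $u$ and $w$ are products of at most $\ell$ jump operators. Theorem \ref{t.hnls} sees only whether $\ell=1$.

Our main result, Theorem \ref{t.main}, is that for self-adjoint noise
\begin{equation}\label{e.rate}
\cF(T)\asymp\cR_\ell(T):=\begin{cases}T,&\ell=1,\\ T\log T,&\ell=2,\\ T^{2\ell/(\ell+2)},&3\leqslant\ell<\infty.\end{cases}
\end{equation}
Self-adjoint noise includes dephasing, Pauli noise and thermal noise at positive temperature. For example, the optimum for a five-body signal on depolarizing qubits has order $T^{6/5}$. For arbitrary noise we prove
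\[
c\,\cR_\ell(T)\leqslant\cF(T)\leqslant C\,T^{2(\ell+1)/(\ell+3)},
\]
and we show that a cascade of spontaneous decays attains the upper bound. The protocols that gain a power of $T$ use controls of bounded norm that vary on short time scales. This is necessary: if the control is constant between the instantaneous operations, the best possible order is $T(\log T/\log\log T)^{2\ell-2}$.

The proofs reduce the problem to one about couplings on a unit time interval. If two evolutions leave almost the same state in the environment, how different can their time averages of $G$ be? This reduction is a quantum counterpart of the modulus of continuity of Donoho and Liu \cite{DL}. Its two halves are close to the channel bounds of \cite{FI,KGAD} and to the reduction to a dephasing qubit in \cite{ZJ}. To bound all couplings we spread the letters of a product of jump operators over distinct nearby times, so that the product becomes something the noise can produce. Treating a whole time block of noise at once, to reach directions that the noise does not drive directly, is also the principle of the non-Markovian couplings of hypoelliptic diffusions in \cite{BK,BGM}. To construct good couplings we use the code of \cite{ZZPJ}, applied to higher-order errors as in \cite{LNWGJ,KFLJ}.

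Section \ref{s.prelim} defines protocols, trajectories and couplings. In Section \ref{s.coupling} we build two families of couplings and prove matching bounds for all couplings. Section \ref{s.precision} turns these into estimates of the Fisher information.

\section{Preliminaries}\label{s.prelim}

\subsection{Protocols and depth}

The probe is a finite-dimensional Hilbert space carrying operators $J_1,\dots,J_r$ and a Hermitian operator $G$ that is not a multiple of the identity. Let $\cH$ be its tensor product with an ancilla of arbitrary finite dimension. Fix $g>0$. A \emph{round} is the evolution on $\cH$, for $0\leqslant t\leqslant1$, given by
\begin{equation}\label{e.master}
\frac{d\rho}{dt}=-i[\theta G+H(t),\rho]+\sum_a\Big(J_a\rho J_a^*-\tfrac12\{J_a^*J_a,\rho\}\Big).
\end{equation}
The control consists of the Hermitian operator $H(t)$ and finitely many further jump operators $J_a=J_a(t)$, $a>r$. They are piecewise continuous, independent of $\theta$, and satisfy
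\[
\|H(t)\|+\Big\|\sum_{a>r}J_a(t)^*J_a(t)\Big\|\leqslant g .
\]
The round is \emph{static} if the control does not depend on $t$.

A \emph{protocol} of duration $T\in\mathbb N$ consists of an initial state and $T$ possibly different rounds, each followed by an arbitrary channel on $\cH$. The initial state and these channels do not depend on $\theta$. We write $\cF(T)$ for the supremum of \eqref{e.qfi} over the final states of all protocols, and $\cF_{\rm st}(T)$ for the supremum over protocols with static rounds.

Several variants are covered by this definition. A known drift, or a nonzero reference value of $\theta$, can be absorbed in $H$ by changing $g$. An arbitrarily strong Hamiltonian on the ancilla alone disappears in the interaction picture, though the round may then cease to be static. A parallel scheme that uses $n$ separately controlled probes for a time $t$, with joint operations at integer times, is simulated by a protocol of duration $nt$.

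A \emph{word} is a product of operators from $J_1,\dots,J_r$, the empty word being $1$. Put
\[
\cA_n=\operatorname{span}\{\text{words of length at most }n\},\qquad \cS_n=\operatorname{span}\{u^*w:u,w\in\cA_n\}.
\]
The \emph{depth} is $\ell=\min\{n:G\in\cS_n\}$. We assume throughout that $\ell<\infty$, which is automatic if the $J_a$ generate the full matrix algebra, and we write
\[
m=\ell-1\geqslant0.
\]
The noise is \emph{self-adjoint} if $J_a^*\in\cA_1$ for all $a\leqslant r$. In that case $\cS_n=\cA_{2n}$.

Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $G$, $J_1,\dots,J_r$ and $g$. In particular they do not depend on the ancilla or the control. Inner products are linear in the second argument.

\subsection{Trajectories and couplings}

We use the standard jump expansion of a round \cite{Davies}. Take $\theta=0$, put
\[
K(t)=-iH(t)-\tfrac12\sum_aJ_a^*J_a ,
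\]
and let $E(t,s)$ solve $\partial_tE=K(t)E$, $E(s,s)=1$. For $s\leqslant t$ this is a contraction, and $E(t,s)=1+O(t-s)$.

A \emph{record} up to time $s$ is a list $\omega=((t_1,a_1),\dots,(t_n,a_n))$ with $n\geqslant0$ and $0<t_1<\dots<t_n<s$. The set $\Omega_s$ of records carries Lebesgue measure in the times and counting measure in the labels. Note that $\Omega_t\subset\Omega_s$ for $t\leqslant s$, so we regard $L^2(\Omega_t;\cH)$ as a subspace of $L^2(\Omega_s;\cH)$. The \emph{trajectory} started from a unit vector $\psi\in\cH$ is
\[
\Psi_s(\omega)=E(s,t_n)J_{a_n}(t_n)E(t_n,t_{n-1})\cdots J_{a_1}(t_1)E(t_1,0)\psi .
\]
It is a unit vector of $L^2(\Omega_s;\cH)$, and $\rho_s=\int\kb{\Psi_s(\omega)}{\Psi_s(\omega)}\,d\omega$ solves \eqref{e.master}. Operators on $\cH$ act on trajectories pointwise in $\omega$.

Let $U_s:L^2(\Omega_s;\cH)\to L^2(\Omega_1;\cH)$ be the isometry that continues the evolution from time $s$ to time $1$, and let $V=U_0$. Thus $V\psi=U_s\Psi_s=\Psi_1$. For an operator $X$ on $\cH$, its Heisenberg evolution $X_s=U_s^*XU_s$ is again an operator on $\cH$. It satisfies $\|X_s\|\leqslant\|X\|$ and $\partial_sX_s=-\cL_s^*X_s$, where $\cL_s$ is the generator in \eqref{e.master}. Both $\cL_s$ in trace norm and $\cL_s^*$ in operator norm are bounded by $C$.

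For general $\theta$ the same definitions, with $K-i\theta G$ in place of $K$, give an isometry $V_\theta$. By Duhamel's formula its derivative at $0$ is $\dot V\psi=-i\int_0^1U_sG\Psi_s\,ds$. Hence
\begin{equation}\label{e.Vdot}
\|\dot V\|\leqslant\|G\|,\qquad V^*\dot V=-i\overline G,\qquad\text{where }\ \ip{\psi}{\overline G\psi}=\int_0^1\ip{\Psi_s}{G\Psi_s}\,ds .
\end{equation}

A \emph{coupling} consists of a round, two unit vectors $\psi_+,\psi_-\in\cH$ and a unitary $R$ on $\cH$. Its \emph{defect} and its \emph{gain} are
\[
\delta=\|RV\psi_--V\psi_+\|,\qquad \beta=\ip{\psi_+}{\overline G\psi_+}-\ip{\psi_-}{\overline G\psi_-}.
\]
We write $\Psi^\pm$ for the two trajectories. A small defect means that they can be made almost equal at time $1$ without access to the record. A coupling is static if its round is.

\section{Coupling results}\label{s.coupling}

We begin with two constructions. In the first, a code state is rotated by a small angle $\pm\alpha(t)$, and the rotation is undone before many jumps are likely to occur.

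\begin{lemma}\label{l.code}
Let $\ell\geqslant2$. There are $g_0,\gamma>0$ and $c_0\in(0,1)$ such that the following holds for $g\geqslant g_0$. Let $\alpha:[0,1]\to[0,c_0]$ be continuous and piecewise $C^1$, with $|\alpha'|\leqslant1$ and $\alpha=0$ on $[c_0,1]$. Then there is a coupling with
\[
\delta\leqslant C\varepsilon,\qquad \beta\geqslant\gamma\int_0^1\alpha\,dt-C\varepsilon,\qquad\text{where }\ \varepsilon^2=\int_0^1\alpha(t)^2t^m\,dt .
\]
\end{lemma}

\begin{proof}
\emph{Step} 1. We construct the code as in \cite{ZZPJ}. The component of $G$ orthogonal to $\cS_m$ in the Hilbert--Schmidt inner product is Hermitian, traceless and nonzero. So it is a positive multiple of a difference of two density matrices. Let $\phi_0,\phi_1$ be purifications of these with orthogonal supports in the ancilla. Then $\ip{\phi_0}{M\phi_1}=0$ for every probe operator $M$, and
\[
\ip{\phi_0}{M\phi_0}=\ip{\phi_1}{M\phi_1}\quad(M\in\cS_m),\qquad \gamma:=\ip{\phi_0}{G\phi_0}-\ip{\phi_1}{G\phi_1}>0 .
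\]
For $0\leqslant p\leqslant m$ let $W_p=\cA_p\phi_0\oplus\cA_p\phi_1$, with orthogonal projection $P_p$. The formula
\[
N(u\phi_0+w\phi_1)=w\phi_0-u\phi_1,\qquad u,w\in\cA_m,
\]
defines an isometry of $W_m$ with square $-1$. Extend it by zero on $W_m^\perp$. Then $N^*=-N$, and $N$ commutes with every $P_p$ and with every $J_aP_{m-1}$, $a\leqslant r$. It therefore commutes with $P_{m-1}DP_{m-1}$, where $D=\sum_{a\leqslant r}J_a^*J_a$.

Next we choose a Hamiltonian that compensates the evolution between jumps, as is done for invariant subspaces in \cite{TV}. Put $P_{-1}=0$, $\Pi_p=P_p-P_{p-1}$ for $0\leqslant p<m$, and $\Pi_m=1-P_{m-1}$. Let
\[
K_0=-\tfrac12\sum_p\Pi_pD\Pi_p-\sum_{p<q}\Pi_pD\Pi_q .
\]
Since $K_0+K_0^*=-D$, we have $K_0=-iH_0-D/2$ with $H_0$ Hermitian. The operator $K_0$ preserves $W_0,\dots,W_{m-1}$ and commutes with $N$ on $W_{m-1}$. Set $g_0=\|H_0\|+1$.

\emph{Step} 2. Let $\phi=(\phi_0+\phi_1)/\sqrt2$. Let $\Psi^\pm$ start from $e^{\pm\alpha(0)N}\phi$ and evolve with the Hamiltonian $H_0\pm i\alpha'(t)N$ and no additional jumps. To make this a coupling, we store the sign in one more ancilla qubit, condition the Hamiltonian on it, and let $R$ flip it. We omit this qubit from the notation, so that $\delta=\|\Psi_1^+-\Psi_1^-\|$.

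Let $\Psi^0$ be the trajectory for $\alpha=0$. The rotated trajectory $\widetilde\Psi^\pm_t=e^{\mp\alpha(t)N}\Psi_t^\pm$ starts from $\phi$. It evolves like $\Psi^0$, except that $K_0$ and $J_a$ are replaced by their conjugates $e^{\mp\alpha N}K_0e^{\pm\alpha N}$ and $e^{\mp\alpha N}J_ae^{\pm\alpha N}$. These differ from $K_0$ and $J_a$ by $O(\alpha(t))$, and they agree with them on $W_{m-1}$.

After $p<m$ jumps, $\Psi^0$ lies in $W_p$. So $\widetilde\Psi^\pm$ and $\Psi^0$ coincide up to and including the $m$th jump. On a record with $n\geqslant m$ jumps, telescoping the remaining factors gives
\[
\|\widetilde\Psi_s^\pm(\omega)-\Psi_s^0(\omega)\|\leqslant C^{n}\Big(\int_{t_m}^s\alpha\,dt+\sum_{j>m}\alpha(t_j)\Big).
\]
We square this and integrate over $0<t_1<\dots<t_n<s$. For $j>m$ the integral of $\alpha(t_j)^2$ is at most $\varepsilon^2/((j-1)!\,(n-j)!)$. Also $(\int_{t_m}^s\alpha)^2\leqslant\int_0^1\alpha(t)^2\mathbf 1\{t_m<t\}\,dt$, whose integral is at most $\varepsilon^2/(m!\,(n-m)!)$. The sum over $n$ and over the $r^n$ labels converges, and we get
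\begin{equation}\label{e.close}
\|\widetilde\Psi_s^\pm-\Psi_s^0\|\leqslant C\varepsilon,\qquad 0\leqslant s\leqslant1 .
\end{equation}
Since $\alpha(1)=0$, this gives $\delta\leqslant C\varepsilon$.

\emph{Step} 3. By \eqref{e.close},
\[
\ip{\Psi_s^+}{G\Psi_s^+}-\ip{\Psi_s^-}{G\Psi_s^-}=2\alpha(s)\ip{\Psi_s^0}{[G,N]\Psi_s^0}+O(\alpha(s)^3+\varepsilon).
\]
The expectation on the right is $\ip{\phi}{[G,N]\phi}+O(s)$. As $N\phi=(\phi_0-\phi_1)/\sqrt2$, we have $\ip{\phi}{[G,N]\phi}=2\operatorname{Re}\ip{\phi}{GN\phi}=\gamma$. Integrating over $s$ gives the bound on $\beta$ when $c_0$ is small.
\end{proof}

The second construction is for the \emph{cascade} of length $\ell\geqslant2$. Its probe has basis $\ket0,\dots,\ket\ell$, and
\[
J=\sum_{j=1}^{\ell}\kb{j-1}{j},\qquad G=\kb0\ell+\kb\ell0=J^\ell+(J^\ell)^*,
\]
with $J$ the only jump operator. The depth is $\ell$, because every element of $\cS_{\ell-1}$ has zero $(0,\ell)$ entry.

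\begin{lemma}\label{l.cascade}
Consider the cascade and let $g\geqslant2$. Let $k(y)=\sum_{j=1}^nc_je^{-i\lambda_jy}$, with real $\lambda_j$, satisfy
\[
k(0)>0,\qquad\sum_j|c_j|\leqslant1,\qquad\sum_j|c_j|\lambda_j^2\leqslant1 .
\]
Then there is a coupling with
\[
\beta\geqslant k(0),\qquad\delta^2\leqslant2\int_0^1|k(y)|^2y^{m-1}\,dy .
\]
It can be taken static if all $|\lambda_j|\leqslant1$.
\end{lemma}

\begin{proof}
Assume that all $c_j\neq0$, and put $\kappa=(1-\sum|c_j|)^{1/2}$. On the ancilla $\mathbb C^2\oplus\mathbb C^n$ define
\[
A=0\oplus\operatorname{diag}(\lambda_j),\qquad\chi=(\kappa,0)\oplus(|c_j|^{1/2})_j,\qquad\chi'=(0,\kappa)\oplus(c_j|c_j|^{-1/2})_j .
\]
These are unit vectors with $\|A\chi\|,\|A\chi'\|\leqslant1$ and $\ip{\chi}{e^{-iyA}\chi'}=k(y)$. Let $A_0$ and $A_\ell$ be the compressions of $A$ to $\chi^\perp$ and $(\chi')^\perp$, so that $A_0\chi=A_\ell\chi'=0$. Let $A_j=A$ for $0<j<\ell$, and put
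\[
H=\sum_{j=0}^\ell\kb jj\otimes A_j .
\]
Then $\|H\|\leqslant\|A\|$ and $\|H-1\otimes A\|\leqslant2$. If $\|A\|\leqslant1$, this is a static round. In general it becomes a round in the interaction picture of $1\otimes A$. That change of picture conjugates $R$ and affects neither $\beta$ nor $\delta$, so we may compute with $H$.

Take $\psi_\pm=(\ket0\chi\pm\ket\ell\chi')/\sqrt2$ and $R=2P-1$, where $P$ projects onto $\ket0\chi$. The vector $\ket0\chi$ neither moves nor jumps. Hence
\[
RV\psi_--V\psi_+=-\sqrt2\,PV(\ket\ell\chi').
\]
The vector $PV(\ket\ell\chi')$ vanishes except on records with exactly $\ell$ jumps, where its norm is $e^{-t_\ell/2}|k(t_\ell-t_1)|$. Integrating over these records gives the bound on $\delta$.

On the empty record $\Psi_s^\pm=(\ket0\chi\pm e^{-s/2}\ket\ell\chi')/\sqrt2$. On any other record the probe is in a single level, where $G$ has expectation zero. Therefore $\beta=2k(0)\int_0^1e^{-s/2}\,ds\geqslant k(0)$.
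\end{proof}

We now turn to upper bounds, and fix an arbitrary coupling for the rest of the section. The first step expresses its gain through commutators with single jump operators.

\begin{lemma}\label{l.reduce}
After adding a qubit to the ancilla, there are a trajectory $\Psi$ and a Hermitian operator $X$ with $\|X\|=1$ such that
\[
|\beta|\leqslant\Big|\int_0^1\ip{\Psi_s}{[G,X_s]\Psi_s}\,ds\Big|+2\|G\|\delta,\qquad\int_0^1\zeta(s)^2\,ds\leqslant\delta^2,
\]
where $\zeta(s)^2=\sum_{a\leqslant r}\|[J_a,X_s]\Psi_s\|^2$.
\end{lemma}

\begin{proof}
Let the new qubit have basis $\ket\pm$ and no dynamics. Put
\[
\psi=\tfrac1{\sqrt2}(\psi_+\ket++\psi_-\ket-),\qquad X=iR\otimes\kb+--iR^*\otimes\kb-+ .
\]
With $R_s=U_s^*RU_s$, we have $R_s\Psi_s^--\Psi_s^+=U_s^*(RV\psi_--V\psi_+)$. This has norm at most $\delta$, and likewise $\|R_s^*\Psi_s^+-\Psi_s^-\|\leqslant\delta$. So $\ip{\Psi_s^+}{[G,R_s]\Psi_s^-}$ is within $2\|G\|\delta$ of $\ip{\Psi_s^+}{G\Psi_s^+}-\ip{\Psi_s^-}{G\Psi_s^-}$. The first claim follows, because
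\[
\ip{\Psi_s}{[G,X_s]\Psi_s}=i\operatorname{Re}\ip{\Psi_s^+}{[G,R_s]\Psi_s^-}.
\]

For the second claim we use Lindblad's dissipation identity \cite{Lindblad}:
\[
\frac d{ds}\|X_s\Psi_s\|^2=\Tr\rho_s\big(\cL_s^*(X_s^2)-\cL_s^*(X_s)X_s-X_s\cL_s^*(X_s)\big)=\sum_a\|[J_a,X_s]\Psi_s\|^2 .
\]
Thus $\int\zeta^2\leqslant\|XV\psi\|^2-\|V^*XV\psi\|^2$, which is the squared distance from $XV\psi$ to the range of $V$. Finally, $XV\psi$ is at distance $\delta$ from $V(i\psi_+\ket+-i\psi_-\ket-)/\sqrt2$.
\end{proof}

Fix an expression of $G$ as a linear combination of products $u^*w$ of words of length at most $\ell$. We have
\[
\ip{\Psi_s}{[u^*w,X_s]\Psi_s}=\ip{u\Psi_s}{[w,X_s]\Psi_s}-\overline{\ip{w\Psi_s}{[u,X_s]\Psi_s}} .
\]
Expand both commutators by the Leibniz rule. It then suffices to bound $|\int_0^1f|$ for a fixed finite family of functions
\begin{equation}\label{e.f}
f(s)=\ip{M\Psi_s}{Y_sv\Psi_s},\qquad Y_s=[J_a,X_s],\quad a\leqslant r .
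\end{equation}
Here $M$ is a probe operator and $v$ is a word of length $p\leqslant m$. If $p=m$, the commutator has fallen on the leftmost letter, and then $M$ is itself a word of length at most $m+1$.

If $p=0$, then $|f|\leqslant C\zeta$ and $|\int f|\leqslant C\delta$. So let $v=J_{a_1}\cdots J_{a_p}$ with $p\geqslant1$. The difficulty is that $\zeta$ controls $Y_s\Psi_s$ and not $Y_sv\Psi_s$. For $s>\tau_1>\dots>\tau_p>0$ we therefore define
\[
\Psi_s^v(\tau)=E(s,\tau_1)J_{a_1}E(\tau_1,\tau_2)\cdots J_{a_p}\Psi_{\tau_p},\qquad\Gamma(s,\tau)=\ip{M\Psi_s}{Y_s\Psi_s^v(\tau)} .
\]

\begin{lemma}\label{l.spread}
\begin{itemize}
\item[(i)] For every nonempty word $v$ and every operator $Y$ on $\cH$,
\[
\int\|Y\Psi_s^v(\tau)\|^2\,d\tau\leqslant\|Y\Psi_s\|^2 .
\]
\item[(ii)] We have $\Gamma(s,\tau)=\Tr Z_0(s)Z_1(\tau_1)\cdots Z_p(\tau_p)$ and $f(s)=\Tr Z_0(s)\cdots Z_p(s)$. The $Z_j$ and their Lipschitz constants are bounded by $C$, in operator norm for $j<p$ and in trace norm for $j=p$.
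\end{itemize}
\end{lemma}

\begin{proof}
The value of $\Psi_s^v(\tau)$ at $\omega\in\Omega_{\tau_p}$ is the value of $\Psi_s$ at the record formed by appending $(\tau_p,a_p),\dots,(\tau_1,a_1)$ to $\omega$. The map from $(\tau,\omega)$ to this record is injective and preserves measure. This proves (i).

For (ii), note that $\Psi_s=E(s,\tau_p)\Psi_{\tau_p}$ on $\Omega_{\tau_p}$. Write $E_t=E(t,0)$, so that $E(t,s)=E_tE_s^{-1}$ and $\|E_t^{-1}\|\leqslant C$. The formulas hold with
\[
Z_0(t)=E_t^*M^*Y_tE_t,\qquad Z_j(t)=E_t^{-1}J_{a_j}E_t\ \ (0<j<p),\qquad Z_p(t)=E_t^{-1}J_{a_p}\rho_t(E_t^{-1})^* .
\]
The bounds follow from those on $K$, $\cL_t$ and $\cL_t^*$.
\end{proof}

For $0<2x\leqslant s$, let $v_x$ be the average of $\Psi_s^v(\tau)$ over
\[
\Sigma_x=\{\tau:\ s-x>\tau_1>\dots>\tau_p>s-2x\},
\]
and put $f_x(s)=\ip{M\Psi_s}{Y_sv_x}$. The set $\Sigma_x$ has volume $x^p/p!$. By Lemma \ref{l.spread}(i) and the Cauchy--Schwarz inequality,
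\begin{equation}\label{e.fx}
|f_x(s)|\leqslant Cx^{-p/2}\zeta(s).
\end{equation}
Pointwise, $f_x$ is only within $O(x)$ of $f$. After integration in $s$, Richardson extrapolation gives second order, although the control has no smoothness.

\begin{lemma}\label{l.rich}
For $0<h\leqslant1/8$,
\[
\Big|\int_0^1f\,ds\Big|\leqslant C\int_{4h}^1\big(|f_h|+|f_{2h}|\big)\,ds+Ch^2 .
\]
\end{lemma}

\begin{proof}
For $1\leqslant j\leqslant p$ put $b_j(t)=\Tr Z_0(t)\cdots Z_j'(t)\cdots Z_p(t)$, so that $|b_j|\leqslant C$. Let $\tau\in\Sigma_x$. Substitute $Z_j(\tau_j)=Z_j(s)-\int_{\tau_j}^sZ_j'(t)\,dt$ in Lemma \ref{l.spread}(ii). Terms with two or more integrals are $O(x^2)$. In a term with one integral, moving the other factors from time $s$ to time $t$ costs $O(x^2)$. Hence
\[
\Gamma(s,\tau)=f(s)-\sum_{j=1}^p\int_{\tau_j}^sb_j(t)\,dt+O(x^2).
\]
For an interval $I\subset[2x,1]$ and $0\leqslant y\leqslant2x$, boundedness of $b_j$ gives
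\[
\int_I\int_{s-y}^sb_j(t)\,dt\,ds=y\int_Ib_j+O(x^2).
\]
The mean of $s-\tau_j$ over $\Sigma_x$ is $x(1+j/(p+1))$. Therefore $\int_If_x=\int_If-xB_I+O(x^2)$, where $B_I$ does not depend on $x$. Taking $x=h$ and $x=2h$, we find
\[
\int_If=\int_I(2f_h-f_{2h})+O(h^2),\qquad I\subset[4h,1].
\]
Since $f$ is Lipschitz, $\int_0^{4h}f=\int_{4h}^{8h}f+O(h^2)$. It remains to apply the last display to $[4h,8h]$ and to $[4h,1]$.
\end{proof}

For self-adjoint noise $Y_s$ can also be moved to the other side of the inner product, and this improves \eqref{e.fx}. Put
\[
\Lambda_h=\sqrt{\log(1/h)}\quad\text{if }m=1,\qquad\Lambda_h=h^{-(m-1)/2}\quad\text{if }m\geqslant2 .
\]

\begin{lemma}\label{l.sa}
Suppose that the noise is self-adjoint and $m\geqslant1$. For $0<h\leqslant1/8$ and $4h\leqslant s\leqslant1$,
\[
|f_h(s)|+|f_{2h}(s)|\leqslant C\big(\Lambda_h+s^{-m/2}\big)\zeta(s).
\]
\end{lemma}

\begin{proof}
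If $p<m$, this follows from \eqref{e.fx}. So let $p=m$, in which case $M=u$ is a word of length $q\leqslant m+1$. Define $u_x$ in the same way as $v_x$, with $u_x=\Psi_s$ if $q=0$.

Write $Y=Y_s$. Since $Y^*=-[J_a^*,X_s]$ and $J_a^*\in\cA_1$, we have $\|Y^*\Psi_s\|\leqslant C\zeta(s)$. Let $x$ range over the numbers $2^jh$, $j\geqslant0$, with $2x\leqslant s$, and put
\[
e_x^2=\int_{\Sigma_x}\|Y\Psi_s^v(\tau)\|^2\,d\tau+\int_{\Sigma_x}\|Y^*\Psi_s^u(\tau)\|^2\,d\tau .
\]
The second integral is $q$-dimensional and is omitted if $q=0$. The sets $\Sigma_x$ are disjoint, so Lemma \ref{l.spread}(i) gives $\sum_xe_x^2\leqslant C\zeta(s)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.ex}
\|Yv_x\|\leqslant Cx^{-m/2}e_x,\qquad\|Y^*u_x\|\leqslant Cx^{-(m+1)/2}e_x+C\zeta(s).
\end{equation}

Suppose that $4x\leqslant s$ and put $t=s-4x$. Let $Q$ be multiplication by the indicator of $\Omega_t$, the event that no jump occurs after time $t$. It commutes with all operators on $\cH$. We have $Q\Psi_s=E(s,t)\Psi_t=\Psi_t+O(x)$, and hence $\|(1-Q)\Psi_s\|^2\leqslant Cx$. For $\tau\in\Sigma_x\cup\Sigma_{2x}$,
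\[
Q\Psi_s^v(\tau)=E(s,\tau_1)J_{a_1}\cdots J_{a_p}E(\tau_p,t)\Psi_t=v\Psi_t+O(x),
\]
and the same holds for $u$. With $\Delta=v_x-v_{2x}$, it follows that
\[
\|Q\Delta\|\leqslant Cx,\qquad\|u\Psi_s-Qu_x\|\leqslant C\sqrt x .
\]
Now
\[
f_x(s)-f_{2x}(s)=\ip{Y^*u_x}{Q\Delta}+\ip{u\Psi_s-Qu_x}{Y\Delta},
\]
so \eqref{e.ex} yields
\[
|f_x(s)-f_{2x}(s)|\leqslant Cx^{-(m-1)/2}(e_x+e_{2x})+Cx\,\zeta(s).
\]
The sum of these bounds over $x$ is at most $C\Lambda_h\zeta(s)$, by the Cauchy--Schwarz inequality. The largest admissible $x$ exceeds $s/4$, and there \eqref{e.fx} gives $|f_x(s)|\leqslant Cs^{-m/2}\zeta(s)$. Telescoping proves the lemma.
\end{proof}

We can now bound the gain of any coupling in terms of its defect.

\begin{theorem}\label{t.coupling}
Let $0<h\leqslant1/8$ and $n\in\mathbb N$.
\begin{itemize}
\item[(i)] Every coupling satisfies $|\beta|\leqslant C(h^{-m/2}\delta+h^2)$.
\item[(ii)] If the noise is self-adjoint and $m\geqslant1$, every coupling satisfies $|\beta|\leqslant C(\Lambda_h\delta+h^2)$.
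\item[(iii)] Every static coupling satisfies $|\beta|\leqslant Cn^m\delta+(C/n)^n$.
\end{itemize}
\end{theorem}

\begin{proof}
We must bound $|\int_0^1f|$ for $f$ as in \eqref{e.f} with $1\leqslant p\leqslant m$. Part (i) follows from Lemma \ref{l.rich}, \eqref{e.fx} and $\int\zeta^2\leqslant\delta^2$. Part (ii) follows from Lemmas \ref{l.rich} and \ref{l.sa}, since $\int_{4h}^1s^{-m}\,ds\leqslant C\Lambda_h^2$.

In a static round $E_t=e^{tK}$, $E_t^*=e^{tK^*}$, $\rho_t=e^{t\cL}\rho_0$ and $X_t=e^{(1-t)\cL^*}X$. So the formulas for the $Z_j$ extend $\Gamma$ to an entire function on $\mathbb C^{p+1}$ with $|\Gamma(z)|\leqslant Ce^{C|z|}$. By Cauchy's estimates, its Taylor polynomial $\Gamma_n$ of total degree $n$ is within $(C/n)^n$ of $\Gamma$ on the simplex
\[
S=\{1\geqslant s\geqslant\tau_1\geqslant\dots\geqslant\tau_p\geqslant0\}.
\]
Lemmas \ref{l.reduce} and \ref{l.spread}(i) give $\|\Gamma\|_{L^2(S)}\leqslant C\delta$.

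The $L^2$ norm of a polynomial of degree at most $n$ on a facet of a fixed simplex is at most $Cn$ times its $L^2$ norm on the simplex \cite{WH}. Indeed, the Legendre expansion gives $|P(1)|^2\leqslant2(n+1)^2\int_{1/2}^1|P|^2$ for such a polynomial $P$ in one variable, and one integrates this over the segments joining the opposite vertex to the facet. Applying this $p$ times, we reach the edge $s=\tau_1=\dots=\tau_p$ of $S$, on which $\Gamma=f$. Thus
\[
\|f\|_{L^2(0,1)}\leqslant Cn^p\big(\delta+(C/n)^n\big)+(C/n)^n,
\]
which gives (iii) after increasing $C$.
\end{proof}

\section{Precision estimates}\label{s.precision}

This section converts the results on couplings into bounds on $\cF(T)$. The following lemma does so in both directions.

\begin{lemma}\label{l.transfer}
\begin{itemize}
\item[(a)] If every coupling satisfies $|\beta|\leqslant\Lambda\delta+B$, where $\Lambda,B\geqslant0$, then
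\[
\sqrt{\cF(T)}\leqslant2(\Lambda+\|G\|)\sqrt T+BT .
\]
\item[(b)] If some coupling has $\delta^2\leqslant1/T$, then $\sqrt{\cF(T)}\geqslant\frac12T\big(|\beta|-2\|G\|\delta\big)$.
\end{itemize}
Both statements also hold for static couplings and $\cF_{\rm st}$.
\end{lemma}

\begin{proof}
(a) Fix a protocol and an observable $X$ that is admissible in \eqref{e.qfi} for its final state. Let $\Phi_n$ be the channel of round $n$ at $\theta=0$, and let $\sigma_n$ be its input. Let $X^{(n)}$ be the Heisenberg evolution of $X$ back to the end of that round. Then
\[
\Tr X\dot\rho=\sum_{n=1}^T\Tr X^{(n)}\dot\Phi_n(\sigma_n).
\]
Enlarge the ancilla so that $\sigma_n$ has a purification $\psi$, and let $V$ be the isometry of round $n$. Write
\[
X^{(n)}V\psi=V\xi_n+\eta_n,\qquad\xi_n=V^*X^{(n)}V\psi .
\]
Put $\mu_n=\|X^{(n)}V\psi\|^2=\|\xi_n\|^2+\|\eta_n\|^2$ and $\mu_0=0$. The Kadison--Schwarz inequality, applied to the channels that follow the rounds, gives $\|\xi_n\|^2\geqslant\mu_{n-1}$ and $\mu_T\leqslant1$. Therefore
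\begin{equation}\label{e.budget}
\|\xi_n\|\leqslant1,\qquad\sum_n\|\eta_n\|^2\leqslant1 .
\end{equation}
By \eqref{e.Vdot},
\[
\Tr X^{(n)}\dot\Phi_n(\sigma_n)=2\operatorname{Re}\ip{X^{(n)}V\psi}{\dot V\psi}=2\operatorname{Im}\ip{\xi_n}{\overline G\psi}+2\operatorname{Re}\ip{\eta_n}{\dot V\psi}.
\]

To bound the first term on the right, consider the coupling given by this round and
\[
\psi_\pm=\frac{\psi\pm i\xi_n}{\kappa},\qquad\kappa=(1+\|\xi_n\|^2)^{1/2},\qquad R=(1+iX^{(n)})(1-iX^{(n)})^{-1}.
\]
The $\psi_\pm$ are unit vectors because $\ip{\psi}{\xi_n}$ is real. Since $\kappa V\psi_\pm=(1\pm iX^{(n)})V\psi\mp i\eta_n$, the defect is at most $2\|\eta_n\|$. The gain is $4\kappa^{-2}\operatorname{Im}\ip{\xi_n}{\overline G\psi}$, and $\kappa^2\leqslant2$. Hence
\[
|\Tr X^{(n)}\dot\Phi_n(\sigma_n)|\leqslant2(\Lambda+\|G\|)\|\eta_n\|+B .
\]
Sum over $n$ and use \eqref{e.budget}.

(b) Add a memory qubit in the state $(\ket++\ket-)/\sqrt2$. Before each round, prepare $\psi_\pm$ coherently according to the memory. After the round, apply $R$ if the memory is $\ket-$, and discard everything but the memory. Each round multiplies an off-diagonal entry of the memory by
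\[
z(\theta)=\ip{V_\theta\psi_+}{RV_\theta\psi_-}.
\]
We have $|z(0)|\geqslant1-\delta^2/2$, so $|z(0)|^{T-1}\geqslant1/2$. Moreover
\[
z'(0)=\ip{\dot V\psi_+}{RV\psi_-}+\ip{R^*V\psi_+}{\dot V\psi_-}.
\]
Replacing $RV\psi_-$ by $V\psi_+$ and $R^*V\psi_+$ by $V\psi_-$, and using \eqref{e.Vdot}, we get $|z'(0)-i\beta|\leqslant2\|G\|\delta$. The final off-diagonal entry is $z(\theta)^T/2$. For a suitable phase $\varphi$, the observable $X=e^{i\varphi}\kb+-+e^{-i\varphi}\kb-+$ has $X^2=1$ and $\Tr X\dot\rho=T|z(0)|^{T-1}|z'(0)|$.

Neither argument changes the control within a round, so both apply to the static case.
\end{proof}

We come to the main theorem. The rate $\cR_\ell$ was defined in \eqref{e.rate}.

\begin{theorem}\label{t.main}
Let $G$ have finite depth $\ell$. There is $g_0$, depending only on $G$ and the noise, such that for $g\geqslant g_0$ and all $T\geqslant2$,
\[
c\,\cR_\ell(T)\leqslant\cF(T)\leqslant C\,T^{2(\ell+1)/(\ell+3)} .
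\]
If the noise is self-adjoint, then $\cF(T)\asymp\cR_\ell(T)$. The upper bounds hold for every $g>0$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Theorem \ref{t.coupling}(i) and Lemma \ref{l.transfer}(a) give
\[
\sqrt{\cF(T)}\leqslant C\big(h^{-m/2}\sqrt T+h^2T\big).
\]
Taking $h=T^{-1/(\ell+3)}/8$ proves the general bound, which is $CT$ when $\ell=1$. For self-adjoint noise and $\ell\geqslant2$, Theorem \ref{t.coupling}(ii) replaces $h^{-m/2}$ by $\Lambda_h$. Taking $h=T^{-1/(\ell+2)}/8$ gives $\cF(T)\leqslant C\cR_\ell(T)$.

\emph{Lower bounds.} We first check that $\cF(T)\geqslant cT$. Let $\cL$ be the generator of the noise alone. The entire function $\lambda\mapsto\exp(\cL-i\lambda[G,\cdot\,])$ is not constant. Indeed $[G,\cdot\,]$ has a positive eigenvalue, so the spectral radius is unbounded as $\lambda\to i\infty$. Its derivative is therefore nonzero at some arbitrarily small real $\lambda$. One round with $H=\lambda G$ then has positive Fisher information for some input. Repeat it independently, storing the outputs in the ancilla, and use additivity of the Fisher information. This settles $\ell=1$, and allows us to assume below that $T$ is large.

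Let $\ell\geqslant3$. In Lemma \ref{l.code} take
\[
\alpha(t)=(h-t)_+,\qquad h=c_1T^{-1/(\ell+2)} .
\]
Then $\int\alpha=h^2/2$ and $\varepsilon^2\leqslant h^{\ell+2}$. For a small constant $c_1$ we have $\delta^2\leqslant1/T$. Since $\varepsilon=o(h^2)$, Lemma \ref{l.transfer}(b) gives $\sqrt{\cF(T)}\geqslant cTh^2\geqslant cT^{\ell/(\ell+2)}$.

Let $\ell=2$. Take
\[
\alpha(t)=h^2\Big(\frac1{t+h}-\frac1{c_0}\Big)_+,\qquad h^4=\frac{c_1}{T\log T}.
\]
For large $T$ this function is admissible, and
\[
\int\alpha\geqslant h^2\big(\log(c_0/h)-1\big),\qquad\varepsilon^2\leqslant h^4\log(1/h).
\]
Again $\delta^2\leqslant1/T$ for small $c_1$, and $\varepsilon=o(\int\alpha)$. Hence $\sqrt{\cF(T)}\geqslant cTh^2\log(1/h)\geqslant c\sqrt{T\log T}$.
\end{proof}

\begin{corollary}\label{c.qubits}
Let the probe consist of $n$ qubits with $G=\sigma^z_1\cdots\sigma^z_n$. Suppose that each qubit undergoes independent dephasing in the $\sigma^z$ basis, or independent depolarization, at a positive rate. Then $\cF(T)\asymp\cR_{\lceil n/2\rceil}(T)$ for $g\geqslant g_0$. In particular $\cF(T)$ has order $T$ for $n=1,2$, order $T\log T$ for $n=3,4$, and order $T^{6/5}$ for $n=5,6$.
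\end{corollary}

\begin{proof}
The jump operators are multiples of single-qubit Pauli matrices, so the noise is self-adjoint. The space $\cS_j=\cA_{2j}$ is spanned by Pauli strings of weight at most $2j$, and it contains $G$ exactly when $2j\geqslant n$.
\end{proof}

The case of five dephasing qubits is one of the examples simulated in \cite{KFLJ}. Corollary \ref{c.qubits} shows that the general lower bound in Theorem \ref{t.main} is attained at every depth. The next theorem shows the same for the upper bound.

\begin{theorem}\label{t.cascade}
For the cascade of length $\ell\geqslant2$ and $g\geqslant2$, we have $\cF(T)\asymp T^{2(\ell+1)/(\ell+3)}$.
\end{theorem}

\begin{proof}
Only the lower bound for large $T$ is needed. A probability measure with a smooth density supported in $[-1,1]$ has a rapidly decaying Fourier transform. Given $h\in(0,1)$, weak approximation of one such measure provides a finitely supported probability measure $\nu$ on $[-1,1]$ with
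\[
\int_0^{1/h}|\widehat\nu(y)|^2y^{m-1}\,dy\leqslant C .
\]
The function $k(y)=h^2\,\widehat\nu(y/h)$ satisfies the hypotheses of Lemma \ref{l.cascade}. We obtain a coupling with $\beta\geqslant h^2$ and $\delta^2\leqslant Ch^{\ell+3}$, so that $\delta=o(\beta)$ as $h\to0$. Apply Lemma \ref{l.transfer}(b) with $h=c_1T^{-1/(\ell+3)}$ and $c_1$ small.
\end{proof}

Finally, we show that no power of $T$ can be gained without modulating the control within a round.

\begin{theorem}\label{t.static}
For every signal of finite depth $\ell$, every $g>0$ and all large $T$,
\[
\cF_{\rm st}(T)\leqslant C\,T\Big(\frac{\log T}{\log\log T}\Big)^{2\ell-2}.
\]
For the cascade of length $\ell\geqslant2$ and $g\geqslant2$, the reverse inequality holds with a constant $c>0$.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem \ref{t.coupling}(iii) and Lemma \ref{l.transfer}(a) with $n=\lceil2\log T/\log\log T\rceil$. For large $T$ this gives $(C/n)^n\leqslant1/T$.

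For the lower bound, let $j=\lfloor\log T/(4\ell\log\log T)\rfloor$, and now put $n=\ell(j-1)$. The identity
\[
P(\sin^2x)=\Big(\frac{\sin jx}{j\sin x}\Big)^{2\ell}
\]
defines a polynomial of degree $n$ with $P(0)=1$ and $0\leqslant P(y)\leqslant\min\{1,(j^2y)^{-\ell}\}$ on $[0,1]$. As for any polynomial of degree $n$ bounded by $1$ on $[0,1]$, the absolute values of its coefficients sum to at most $C^n$. Put
\[
k(y)=\varepsilon P\big(n\sin(y/n)\big),\qquad\varepsilon=c_1j^mT^{-1/2}.
\]
This is an exponential sum with frequencies in $[-1,1]$. For large $T$, the absolute values of its coefficients sum to at most $\varepsilon(Cn)^n\leqslant\varepsilon T^{1/4}\leqslant1$.

Since $y/2\leqslant n\sin(y/n)\leqslant y$ on $[0,1]$, Lemma \ref{l.cascade} gives a static coupling with $\beta\geqslant\varepsilon$ and $\delta^2\leqslant C\varepsilon^2j^{-2m}$. Thus $\delta=o(\beta)$, and $\delta^2\leqslant1/T$ if $c_1$ is small. Lemma \ref{l.transfer}(b) yields $\cF_{\rm st}(T)\geqslant cTj^{2m}$.
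\end{proof}

\begin{rem}
For $\ell\geqslant2$ the lower bounds reflect the resolution of a single run. In each construction $\delta^2\leqslant1/T$, $\delta=o(\beta)$ and $T\beta^2\to\infty$, while the function $z$ in Lemma \ref{l.transfer}(b) has $|z''|\leqslant4\|G\|^2$. For $\theta=1/(T\beta)$ it follows that $z(\theta)^T=z(0)^T(e^{i}+o(1))$. So one measurement of the memory qubit distinguishes this $\theta$ from $0$ with an advantage bounded below.
\end{rem}

\section{Concluding remarks}

For self-adjoint noise, Theorem \ref{t.main} gives the optimal precision at every finite depth, up to constants. For other noise the depth does not determine the exponent, since Corollary \ref{c.qubits} and Theorem \ref{t.cascade} realize both ends of the interval
\[
\Big[\frac{2\ell}{\ell+2},\ \frac{2(\ell+1)}{\ell+3}\Big],\qquad\ell\geqslant2 .
\]
We do not know whether interior points occur, or which finer invariant of the jump operators selects the exponent.

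Our protocols use noiseless ancillas, exact knowledge of the noise and one instantaneous operation per unit time. The upper bounds remain valid if any of these resources is withdrawn, but they may then cease to be sharp. It would also be useful to track the dependence of the constants on $g$, in order to describe the crossover from \eqref{e.rate} to the Heisenberg limit of Theorem \ref{t.hnls} as the control becomes faster.

\end{document}
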